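\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pich}{\pi_{\mathrm{ch}}}
\newcommand{\pack}{\pi^\star_{\mathrm{ch}}}
\newcommand{\F}{\mathcal F}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Ta}{\mathcal T}
\setlist[enumerate]{label=(\roman*),itemsep=3pt}
\title{Avoiding squares from lists in graphs with excluded subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with large Thue choice number contains a subdivision of a large complete tree or of a long chain of large graphs $K_{2,d}$. More precisely, if these two subdivisions are excluded, then for some constant $K$ every assignment of lists of size $K$ can be split into $K$ disjoint nonrepetitive colourings. It follows that the graphs with no subdivision of $H$ have bounded Thue choice number if and only if $H$ is a forest of caterpillars.

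The proof combines the local lemma with a structure theorem of independent interest. A class of graphs excludes the subdivisions of some tree of height $h$ if and only if its graphs can be emptied in $h$ rounds, each of which deletes a set whose torso has bounded degree.
\end{abstract}

\section{Introduction}
A colouring of the vertices of a graph is \emph{nonrepetitive} if the colours along a path never form a \emph{square}, that is, a nonempty word $xx$. Thue~\cite{Thue} showed that three colours suffice for paths. The \emph{Thue choice number} $\pich(G)$ is the least $k$ such that, whenever each vertex receives a list of $k$ colours, a nonrepetitive colouring can be chosen from the lists. A \emph{packing} of such lists consists of $k$ colourings that together use every colour of every list. We write $\pack(G)$ for the least $k$ such that all lists of size $k$ have a packing into nonrepetitive colourings. Thus $\pich(G)\le\pack(G)$. Grytczuk proposed this parameter for paths (see~\cite{Ros}), by analogy with~\cite{Packing}. All our graphs are finite and simple.

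Grytczuk, Przyby{\l}o and Zhu~\cite{GPZ} showed that lists of size four suffice for paths. Rosenfeld~\cite{Ros} recently reduced this to three, so on a path the lists cost nothing. The situation is very different on other graphs. Without lists, a bounded number of colours suffices in every class that excludes the subdivisions of a fixed graph~\cite{DEJWW}. With lists, no bound exists for trees~\cite{FOOZ} or for graphs of pathwidth two~\cite{GJKM}. Bounds are known for graphs of bounded degree~\cite{AGHR}, for caterpillars and suitably long subdivisions~\cite{DJKW}, and for trees of bounded pathwidth~\cite{GJKM}; see the survey~\cite{Wood}. We ask what a graph must contain if Thue's theorem fails on it for large lists.

Let $T(m,h)$ be the complete $m$-ary rooted tree of height $h$, so that $T(m,0)$ is a single vertex. The \emph{chain} $C_d$ has $2d$ distinct vertices $a_1,b_1,\ldots,a_d,b_d$, the edges $b_ja_{j+1}$ for $j<d$, and, for each $j$, $d$ further vertices adjacent exactly to $a_j$ and $b_j$.

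\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a constant $K$ such that every graph $G$ that contains no subdivision of $T(d,d)$ and no subdivision of $C_d$ satisfies
\[
 \pich(G)\le\pack(G)\le K.
\]
\end{theorem}

Up to the value of the constant, this contains the results on bounded degree and on trees of bounded pathwidth, and it strengthens both to packings. It also applies to graphs of bounded pathwidth with no subdivision of $K_{2,t}$, and so to outerplanar graphs of bounded pathwidth.

Neither hypothesis can be dropped. Trees contain no subdivision of $C_d$. The examples of~\cite{GJKM} are subgraphs of \emph{necklaces}, which are the graphs obtained from chains by contracting the edges $b_ja_{j+1}$, and necklaces contain no subdivision of $T(3,3)$. Together with these two families, Theorem~\ref{thm:main} determines exactly when the theorem of~\cite{DEJWW} on excluded subdivisions has a list version. Recall that a \emph{caterpillar} is a tree with a path that meets every edge.

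\begin{theorem}\label{thm:dichotomy}
For a graph $H$, the following are equivalent.
\begin{enumerate}
\item The graphs with no subdivision of $H$ have bounded $\pack$.
\item The graphs with no subdivision of $H$ have bounded $\pich$.
\item Every component of $H$ is a caterpillar.
\end{enumerate}
\end{theorem}

The graphs in Theorem~\ref{thm:main} may have unbounded degree and arbitrarily large clique minors. To handle them we describe the graphs that exclude a subdivided tree. The \emph{torso} of a set $X\subseteq V(G)$ is the graph on $X$ in which two vertices are adjacent if they are joined by a path of $G$ with no internal vertex in $X$. An \emph{$(h,\Delta)$-stratification} of $G$ is a partition of $V(G)$ into possibly empty sets $V_1,\ldots,V_h$ such that, for every $i$, the torso of $V_i$ in
\[
 G_i=G[V_i\cup\cdots\cup V_h]
\]
has maximum degree at most $\Delta$.

\begin{theorem}\label{thm:structure}
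For all $m\ge1$ and $h\ge0$ there is $\Delta$ such that every graph with no subdivision of $T(m,h)$ has an $(h,\Delta)$-stratification. Conversely, a graph with an $(h,\Delta)$-stratification contains no subdivision of $T(\Delta+2,h)$.
\end{theorem}

The height is the same in both directions. For $h=1$ the theorem says that excluding a star amounts to bounding the degree.

The closest earlier work is that of G\k{a}gol, Joret, Kozik and Micek~\cite{GJKM} on trees of bounded pathwidth. We borrow two ideas from it: to shrink the lists in a bounded number of rounds, and to look at the part of a square that lies in the top level. Their argument relies on the uniqueness of paths in a tree. We replace this by a decomposition of every path into boundedly many \emph{blocks}, and by a depth that measures how far a vertex is from the top level when one travels along blocks. General structure theorems for excluded subdivisions are due to Grohe and Marx~\cite{GM}, Dvo\v{r}\'ak~\cite{Dvorak}, and Liu and Thomas~\cite{LT}. Our Lemma~\ref{lem:connected} is in their spirit, and we derive it from the rooted grid theorem of Marx, Seymour and Wollan~\cite{MSW}. The uncrossing and Ramsey arguments that we use are standard tools.

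Section~\ref{sec:criterion} gives a criterion for the existence of a packing. In Section~\ref{sec:blocks} we study the paths of a stratified graph with no subdivided chain. In Section~\ref{sec:constraints} we verify the criterion, and deduce Theorems~\ref{thm:main} and~\ref{thm:dichotomy} from Theorem~\ref{thm:structure}. The latter is proved in Sections~\ref{sec:fans} and~\ref{sec:structure}. Section~\ref{sec:open} lists what remains open.

\section{A criterion for splitting lists}\label{sec:criterion}
Let $V$ be a finite set. A \emph{constraint of size $r\ge1$} is a sequence $(x_1,y_1),\ldots,(x_r,y_r)$ made of $2r$ distinct elements of $V$. A colouring \emph{violates} it if $x_j$ and $y_j$ have the same colour for every $j$.

\begin{definition}\label{def:sparse}
A family of constraints is \emph{$a$-sparse} if every $v\in V$ can be given a \emph{stage} $\sigma(v)$, from some totally ordered set, so that the following hold.
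\begin{enumerate}
\item In each constraint, all the $y_j$ have the same stage, and no $x_j$ has a larger one. We call this the stage of the constraint.
\item For every $r$, each $v$ lies in at most $a^r$ constraints of size $r$ and stage $\sigma(v)$.
\end{enumerate}
\end{definition}

An element may lie in any number of constraints of later stages. This is what allows vertices of large degree.

\begin{theorem}\label{thm:criterion}
For all integers $a,g\ge1$ there is $K$ with the following property. If $\F$ is a union of $g$ families that are $a$-sparse, then all lists of size $K$ on $V$ have a packing in which no colouring violates a constraint of $\F$.
\end{theorem}

We use the local lemma for random permutations, which goes back to Erd\H{o}s and Spencer and to Lu and Sz\'ekely, in the form stated in~\cite[Theorem 1.1]{HS}. Consider independent uniformly random bijections. An \emph{atomic event} prescribes some of their values. Write $E\sim E'$ if, for one of the bijections, both events prescribe the image of the same element or both prescribe the preimage of the same element. If a finite family of atomic events has weights $z(E)\in[0,1)$ with
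\begin{equation}\label{eq:lll}
 \Pr(E)\le z(E)\prod_{E'\sim E,\ E'\ne E}\bigl(1-z(E')\bigr),
\end{equation}
then with positive probability none of them occurs.

\begin{lemma}\label{lem:split}
Let $\F$ be $a$-sparse, let $k\ge1$ and $p=18ak$, and let all lists have size $pk$. Then each list $L(v)$ can be partitioned into sets $L_1(v),\ldots,L_p(v)$ of size $k$ so that, for every index $i$ and every constraint of $\F$, some $j$ satisfies $L_i(x_j)\cap L_i(y_j)=\emptyset$.
\end{lemma}
\begin{proof}
Put $K=pk$. We treat the stages in increasing order. Call an element \emph{active} if it has the current stage. For each active $v$, choose independently a uniformly random bijection $\phi_v:L(v)\to[p]\times[k]$, and set $L_i(v)=\phi_v^{-1}(\{i\}\times[k])$.

Fix an index $i$ and a constraint of size $r$ of the current stage. The failure of the conclusion is a union of atomic events. Each is obtained by choosing, for every $j$, a colour $\alpha_j\in L(x_j)\cap L(y_j)$, which must lie in $L_i(x_j)$ if $x_j$ is not active, and a value $\phi_v(\alpha_j)\in\{i\}\times[k]$ for each active $v\in\{x_j,y_j\}$. The sum of their probabilities is a product over $j$. The factor for $j$ is at most $K(k/K)^2$ if $x_j$ is active, and at most $k(k/K)$ otherwise. So the sum is at most $(k^2/K)^r=(18a)^{-r}$.

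A \emph{class} consists of all our events that prescribe a given $\phi_v(\alpha)$, or of all those that prescribe a given $\phi_v^{-1}(i,s)$. We claim that the events of one class that come from one constraint of size $r$ have total probability at most $(18a)^{-r}$. In a class of the second kind the index is fixed, so this was just shown. Consider a class of the first kind. If the partner of $v$ in the constraint is active, there are $p$ indices, and for each of them the factor of the pair containing $v$ is at most $(k/K)^2$. If the partner is not active, only one index is possible, and this factor is at most $k/K$. In both cases the total is at most $(k/K)(k^2/K)^{r-1}$, which proves the claim.

Give an event $E$ that comes from a constraint of size $r$ the weight $z(E)=2^r\Pr(E)$. By sparseness, each class has total weight at most $\sum_{r\ge1}a^r2^r(18a)^{-r}=1/8$. The event $E$ lies in at most $4r$ classes, so the product in~\eqref{eq:lll} is at least $(7/8)^{4r}\ge2^{-r}$. Hence~\eqref{eq:lll} holds, and the current stage can be completed.
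\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $k_0=1$, $k_{j+1}=18ak_j^2$ and $K=k_g$. Apply Lemma~\ref{lem:split} with the first family. Then apply it with the second family to each of the resulting list assignments, and so on. Disjoint lists remain disjoint when they are split further. After $g$ rounds we have $K$ assignments of lists of size one, and they form the required packing.
\end{proof}

\section{Blocks and wild passages}\label{sec:blocks}
In this section and the next, $G$ has an $(h,\Delta)$-stratification with $h\ge1$ and contains no subdivision of $C_d$. A \emph{constant} depends only on $h$, $\Delta$ and $d$. Paths are read from one end to the other. Put $D=\Delta+1$ and $t=d+3$.

For a vertex $v$ of $G_i$, let $A_i(v)$ be the set of vertices of $V_i$ that can be reached from $v$ by a path of $G_i$ containing no other vertex of $V_i$. This set is $\{v\}$ if $v\in V_i$. It is always a clique in the torso of $V_i$, so it has at most $D$ elements. Consecutive vertices of $V_i$ on a path of $G_i$ are adjacent in the torso. This gives the following observation.

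\begin{lemma}\label{lem:ball}
Let $v$ be a vertex of $G_i$ and let $m\ge1$. At most $D^m$ vertices of $V_i$ lie in some connected subgraph of $G_i$ that contains $v$ and has at most $m$ vertices in $V_i$.
\end{lemma}

An \emph{$i$-passage} is a path of $G_i$ with distinct ends $u,v\in V_i$ and no internal vertex in $V_i$. It is \emph{wild} if some two of its vertices are joined by $t$ internally disjoint paths in the graph
\[
 G_i^{uv}=G_i-(V_i\setminus\{u,v\}),
\]
and \emph{tame} otherwise. An \emph{$i$-block} is a path of $G_i$ with both ends in $V_i$ that contains no wild $i$-passage. A single vertex of $V_i$ is an $i$-block. A \emph{block} is an $i$-block for some $i$. Blocks can be counted like paths in a graph of bounded degree.

\begin{lemma}\label{lem:count}
There is a constant $c$ such that every vertex lies in at most $c^\ell$ blocks with $\ell$ vertices.
\end{lemma}
\begin{proof}
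Fix $i,u,v$, and call a path of $G_i^{uv}$ \emph{thin} if no two of its vertices are joined by $t$ internally disjoint paths of $G_i^{uv}$. Let $p_\ell$ be the largest number of thin paths with $\ell$ edges between two given vertices $x,y$. If such a path exists, then by Menger's theorem fewer than $t$ vertices other than $x,y$ meet all paths from $x$ to $y$ with at least two edges. Subpaths of thin paths are thin, so
\[
 p_1\le1,\qquad p_\ell\le t\sum_{j=1}^{\ell-1}p_jp_{\ell-j}\quad(\ell\ge2).
\]
Comparison with the Catalan numbers gives $p_\ell\le(4t)^\ell$. In particular, there are at most $(4t)^\ell$ tame $i$-passages from $u$ to $v$ with $\ell$ edges.

Now consider the blocks with $\ell$ vertices through a given vertex. There are $h$ choices for $i$, and at most $D^\ell$ for the first vertex by Lemma~\ref{lem:ball}. There are at most $2^\ell$ choices for the lengths of the passages, $D^\ell$ for their successive ends, and $(4t)^\ell$ for the passages themselves. We can take $c=8thD^2$.
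\end{proof}

The next lemma is the only place where the exclusion of the chain is used.

\begin{lemma}\label{lem:wild}
There is a constant $s$ such that every path $Q$ of $G_i$ contains fewer than $s$ wild $i$-passages.
\end{lemma}
\begin{proof}
The $i$-passages of $Q$ are ordered along $Q$. Call two of them \emph{close} if an end of one is equal to an end of the other, or adjacent to it in the torso of $V_i$. Each passage is close to at most $4D$ passages, itself included.

For each wild passage $P$ with ends $u,v$, choose a subgraph $\Theta(P)$ of $G_i^{uv}$ made of two \emph{poles} on $P$ and $d+2$ internally disjoint paths between them, each with at least two edges. We call these paths \emph{threads}. For a tame passage let $\Theta(P)$ be empty. If $z$ is a vertex of $P\cup\Theta(P)$, then $A_i(z)$ contains an end of $P$. Since $A_i(z)$ is a clique of the torso, $P\cup\Theta(P)$ and $P'\cup\Theta(P')$ are disjoint unless $P$ and $P'$ are close.

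Colour a triple $P<P'<P''$ of wild passages red if $P$ is close to some passage from $P'$ to $P''$ inclusive. Otherwise, colour it blue if $P''$ is close to some passage from $P$ to $P'$ inclusive, and green if not. There is no set of $8D+1$ wild passages whose triples are all red, since its first member would be close to $4D$ other passages. The same holds for blue. By Ramsey's theorem, if $Q$ contains $s$ wild passages for a large constant $s$, then there are wild passages $P_0<\cdots<P_{2d+2}$ whose triples are all green.

Let $Q'$ be the subpath of $Q$ from the start of $P_0$ to the end of $P_{2d+2}$. For $1\le j\le d$, put $\Theta_j=\Theta(P_{2j})$. The triples $(P_0,P_{2j-1},P_{2j})$ and $(P_{2j},P_{2j+1},P_{2d+2})$ are green. Hence every passage of $Q'$ close to $P_{2j}$ lies strictly between $P_{2j-1}$ and $P_{2j+1}$. It follows that $\Theta_1,\ldots,\Theta_d$ are pairwise disjoint, and that $\Theta_j$ meets $Q'$ only between these two passages.

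Let $x_j$ and $y_j$ be the first and the last vertex of $Q'$ in $\Theta_j$. They are distinct, because both poles lie on $Q'$. We join them to the two poles by disjoint paths of $\Theta_j$. If they lie on a common thread, we follow it in opposite directions. Otherwise they are internal vertices of different threads, and we follow these threads to different poles. At least $d$ threads have no internal vertex on these two paths. Adding the subpaths of $Q'$ from $y_j$ to $x_{j+1}$, we obtain a subdivision of $C_d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:decomposition}
Every path $Q$ of $G_i$ can be cut into vertex-disjoint subpaths, namely at most $s$ $i$-blocks and at most $s+1$ paths of $G_i-V_i$. Every path of $G$ can be cut into at most $b=(s+1)^h$ blocks.
\end{lemma}
\begin{proof}
For the first statement we may assume that $Q$ meets $V_i$. Cut $Q$ before its first vertex in $V_i$, after its last vertex in $V_i$, and at the first and last edge of each wild $i$-passage. Lemma~\ref{lem:wild} gives the bounds. By downward induction on $i$, every path of $G_i$ can then be cut into at most $(s+1)^{h-i+1}-1$ blocks.
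\end{proof}

\section{From squares to sparse constraints}\label{sec:constraints}
Put $\lambda=2bs$. An \emph{$i$-pair of rank $r\ge1$} consists of two disjoint paths $X=x_1\cdots x_r$ and $Y=y_1\cdots y_r$ such that
\begin{enumerate}
\item $Y$ is a block,
\item $X$ is a subpath of an $i$-block $B$ with at most $\lambda r$ vertices, and
\item $B\cup Y$ lies in a connected subgraph $J$ of $G_i$ that has at most $\lambda r$ vertices in $V_i$.
\end{enumerate}
We identify the pair with the constraint $(x_1,y_1),\ldots,(x_r,y_r)$. Its rank may be much smaller than the period of the square from which it comes.

\begin{lemma}\label{lem:square}
A colouring that violates no $i$-pair, for any $i$, is nonrepetitive.
\end{lemma}
\begin{proof}
Suppose that the colours along a path $Q$ form a square. Let $i$ be the least index such that $Q$ meets $V_i$. Cut $Q$ as in the first part of Lemma~\ref{lem:decomposition}, and let $B$ be a longest of the resulting $i$-blocks, with $m$ vertices. Then $Q$ has at most $sm$ vertices in $V_i$.

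One half of $Q$ contains a subpath of $B$ with at least $m/2$ vertices. The corresponding subpath of the other half can be cut into at most $b$ blocks. Let $Y$ be a longest of them, with $r\ge m/(2b)$ vertices, and let $X$ be the subpath of $B$ that corresponds to $Y$. Since $m\le sm\le\lambda r$, this is an $i$-pair with $J=Q$. It is violated.
\end{proof}

A vertex may lie on the side $X$ of arbitrarily many pairs of a given rank. We show that this happens only when $Y$ is much deeper than $X$, in the following sense. For a vertex $v$ of $G_i$, the \emph{depth} $\delta_i(v)$ is the least value of $|V(B_1)|+\cdots+|V(B_p)|$ over all sequences of blocks contained in $G_i$ such that $B_1$ contains $v$, consecutive blocks intersect, and $B_p$ meets $V_i$. It is $\infty$ if there is no such sequence. In an $i$-pair of rank $r$ we have
\begin{equation}\label{eq:depth}
 \delta_i(x)\le\lambda r\quad(x\in X),\qquad
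 \delta_i(y')\le\delta_i(y)+r\quad(y,y'\in Y).
\end{equation}
The pair is \emph{shallow} if $\delta_i(y)\le2\lambda r$ for some $y\in Y$, and \emph{deep} otherwise.

\begin{lemma}\label{lem:pairs}
Let $v$ be a vertex. There are at most $(4cD)^{2\lambda r}$ $i$-pairs of rank $r$ with $v\in Y$, and at most $(4cD)^{4\lambda r}$ shallow $i$-pairs of rank $r$ with $v\in X\cup Y$.
\end{lemma}
\begin{proof}
Suppose that $v\in X\cup Y$. By Lemma~\ref{lem:ball}, there are at most $D^{\lambda r}$ choices for the first vertex of $B$. By Lemma~\ref{lem:count}, there are then at most $(2c)^{\lambda r}$ choices for $B$, and at most $2^{\lambda r}$ for $X$. So $X$ has at most $(4cD)^{\lambda r}$ possible values. If $v\in Y$, then $Y$ has at most $c^r$ possible values. This proves the first bound.

If the pair is shallow, there are blocks $Y=B_0,B_1,\ldots,B_p$ in $G_i$ such that consecutive ones intersect, $B_p$ contains a vertex $z\in V_i$, and the sizes of $B_1,\ldots,B_p$ add up to at most $2\lambda r$. Their union with $J$ is connected, contains $v$, and has at most $3\lambda r$ vertices in $V_i$. So there are at most $D^{3\lambda r}$ choices for $z$. There are at most $2^{3\lambda r}$ choices for the sequence of sizes of $B_0,\ldots,B_p$. We now choose the blocks backwards from $z$. A block of size $\ell$ through a known vertex can be chosen in at most $c^\ell$ ways, and a vertex that it shares with the next block in at most $2^\ell$ ways. So $Y$ has at most $(4cD)^{3\lambda r}$ possible values, and the second bound follows.
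\end{proof}

\begin{proposition}\label{prop:colouring}
There is a constant $K$ such that $\pack(G)\le K$.
\end{proposition}
\begin{proof}
Put $a=(8cD)^{4\lambda}$ and fix $i$. By Lemma~\ref{lem:pairs}, the shallow $i$-pairs form an $a$-sparse family, with all vertices at the same stage.

For the deep $i$-pairs, give a vertex $v$ of $G_i$ the stage $\sigma(v)=\lfloor\log_2\delta_i(v)\rfloor$, which may be $\infty$. The stages of the other vertices are arbitrary. By~\eqref{eq:depth}, in a deep pair every vertex of $Y$ has a strictly larger stage than every vertex of $X$, and at most two stages occur on $Y$. Choose a stage that occurs at least $r/2$ times on $Y$, and keep only the $(x_j,y_j)$ for which $y_j$ has this stage. A colouring that violates the pair also violates the shortened constraint.

Suppose that $v$ lies in a shortened constraint of size $r'$ and stage $\sigma(v)$. Then $v\in Y$, and the pair had rank at most $2r'$. The number of such constraints is at most
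\[
 \sum_{r\le2r'}(4cD)^{2\lambda r}\le2(4cD)^{4\lambda r'}\le a^{r'}.
\]
So the shortened constraints also form an $a$-sparse family. We conclude by applying Theorem~\ref{thm:criterion} to our $2h$ families, and then Lemma~\ref{lem:square}.
\end{proof}

\begin{remark}
The argument applies to every pattern in which each variable occurs at least twice. If the pattern has length $p$, then in Lemma~\ref{lem:square} at least $m/p$ consecutive vertices of $B$ lie in the image of one occurrence of a variable, and they are repeated in the image of another occurrence. It suffices to take $\lambda=pbs$.
\end{remark}

Assuming Theorem~\ref{thm:structure}, we can now prove the two colouring theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:structure}, the graph has a $(d,\Delta)$-stratification, where $\Delta$ depends only on $d$. Apply Proposition~\ref{prop:colouring}.
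\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Clearly (i) implies (ii). Assume (iii). Then $H$ is a subgraph of a single caterpillar. For large $d$, this caterpillar is a subgraph of $T(d,d)$. Moreover, $C_d$ contains a subdivision of it, with the vertices of its spine at $a_1,a_2,\ldots$ and its leaves among their neighbours. So Theorem~\ref{thm:main} gives (i).

Suppose that (iii) fails. If $H$ has a cycle, then no tree contains a subdivision of $H$, and trees have unbounded $\pich$~\cite{FOOZ}. Otherwise $H$ contains the tree $S$ made of three paths of length two with a common end, and so does every subdivision of $H$. A necklace does not contain $S$: a vertex of degree at least three is one of the $a_j$ or $b_j$, and the paths of length two that start there reach at most two vertices. Necklaces have unbounded $\pich$~\cite[Section 3]{GJKM}. In both cases (ii) fails.
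\end{proof}

\section{Fans and torsos}\label{sec:fans}
From now on $G$ is an arbitrary graph. For $R\subseteq V(G)$, let $N(R)$ be the set of vertices outside $R$ with a neighbour in $R$, and let $N[R]=R\cup N(R)$. An \emph{$f$-fan} from $v$ to $Z$ consists of $f$ paths from $v$ to distinct vertices of $Z\setminus\{v\}$ that are disjoint apart from $v$. The following lemma produces one set of a stratification.

\begin{lemma}\label{lem:torso}
If no vertex has an $f$-fan to $Z$, then $Z$ is contained in a set $X$ whose torso has maximum degree at most $2f^3+f$.
\end{lemma}
\begin{proof}
Call $R$ \emph{admissible} for $v$ if $v\in R$ and $R\cap Z\subseteq\{v\}$. Let $R_v$ be admissible for $v$, with $|N(R_v)|$ minimum and, subject to this, $|R_v|$ minimum. Then $R_v$ induces a connected subgraph, and $|N(R_v)|<f$ by Menger's theorem. We use the usual inequalities, both of which can be checked vertex by vertex:
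\begin{align}
 |N(A\cap B)|+|N(A\cup B)|&\le|N(A)|+|N(B)|,\label{eq:sub}\\
 |N(A\setminus N[B])|+|N(B\setminus N[A])|&\le|N(A)|+|N(B)|.\label{eq:posi}
\end{align}

First, if $u\in R_v$ then $R_u\subseteq R_v$. Indeed, we may assume that $u\ne v$, so $u\notin Z$ and $R_u\cup R_v$ is admissible for $v$. By~\eqref{eq:sub}, $|N(R_u\cap R_v)|\le|N(R_u)|$. As $R_u\cap R_v$ is admissible for $u$, it equals $R_u$.

Second, if $u\notin N[R_v]$ and $v\notin N[R_u]$, then $R_u\cap R_v=\emptyset$. Indeed, $R_u\setminus N[R_v]$ and $R_v\setminus N[R_u]$ are admissible for $u$ and $v$ respectively. By~\eqref{eq:posi}, both have neighbourhoods of minimum size. So they equal $R_u$ and $R_v$.

Let $F$ be a minimal set of vertices such that the sets $R_v$ with $v\in F$ cover $V(G)$. By the first observation, $u\notin R_v$ for distinct $u,v\in F$. By the second, if $R_u$ meets $R_v$ then $u\in N(R_v)$ or $v\in N(R_u)$. If $n$ of these sets have a common vertex, we therefore have $\binom n2\le n(f-1)$. Thus every vertex lies in fewer than $2f$ of them. Put
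\[
 X=Z\cup\bigcup_{u\in F}N(R_u).
\]

Fix $v\in F$, and suppose that $N(R_u)$ meets $R_v$ for some $u\in F$. Then $u\ne v$ and $R_u$ meets $N[R_v]$. Since $R_u$ is connected and $u\notin R_v$, the set $R_u$ meets $N(R_v)$. This holds for fewer than $2f^2$ vertices $u\in F$, so $|X\cap R_v|\le2f^3+1$. Since $N(R_v)\subseteq X$, all neighbours in the torso of a vertex $x\in X\cap R_v$ lie in $(X\cap R_v)\cup N(R_v)$. So $x$ has degree at most $2f^3+f$, and every vertex of $X$ lies in some such $R_v$.
\end{proof}

\section{Construction of the stratification}\label{sec:structure}
We want to apply Lemma~\ref{lem:torso} to the set of roots of subdivided trees of smaller height. A large fan to these roots should give a higher tree, but the trees and the fan may intersect each other. They can be disentangled when the roots are separated by small sets. We first treat the opposite case.

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{tangle of order $\theta$} is a set $\Ta$ of separations of order less than $\theta$ that contains $(A,B)$ or $(B,A)$ for every such separation, and such that $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ for any three members $(A_j,B_j)$. A set $Z$ is \emph{free} if no $(A,B)\in\Ta$ of order less than $|Z|$ has $Z\subseteq A$.

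\begin{theorem}[Marx, Seymour and Wollan {\cite[1.2]{MSW}}]\label{thm:grid}
For every $k$ there is $\theta_0$ with the following property. If $Z$ is a free set of size $k$ for a tangle of order at least $\theta_0$ in $G$, then $G$ has a $k\times k$ grid minor in which each branch set of the first column contains a vertex of $Z$.
\end{theorem}

\begin{lemma}\label{lem:connected}
For every tree $T$ there is $q$ with the following property. If $G$ has $q$ vertices that are pairwise joined by $q$ internally disjoint paths, then $G$ contains a subdivision of $T$.
\end{lemma}
\begin{proof}
Let $T$ have $n\ge2$ vertices, put $k=n^3$, and let $\theta=\max(\theta_0,2k)$. Let $U$ consist of $2n^2$ of the given vertices, and put $G'=G-U$. For each pair $e=\{u,u'\}\subseteq U$, there is a family $\Pa_e$ of at least $q-2n^2-1$ disjoint paths of $G'$, each from a neighbour of $u$ to a neighbour of $u'$. Apply the bipartite Ramsey theorem to every two of these families in turn. If $q$ is large, we can keep $3\theta$ paths in each family so that, for $e\ne e'$, either every path of $\Pa_e$ meets every path of $\Pa_{e'}$, or none meets any. In the first case we say that $e$ and $e'$ \emph{cross}. Let $U_e$ be the union of the pairs that cross $e$.

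Suppose first that $|U_e|<n$ for every $e$. Order the vertices of $T$ so that each one except the first has exactly one earlier neighbour. Map them to $U$ in this order. At each step avoid the vertices already used, and the sets $U_e$ for the pairs $e$ that already represent edges of $T$. This excludes fewer than $2n^2$ vertices. No two of the resulting pairs cross, so one path from each of their families gives a subdivision of $T$.

We may therefore fix a pair $e$, distinct vertices $u_1,\ldots,u_n$, and pairs $e_j\ni u_j$ that cross $e$. Let $\Pa$ be the union of $\Pa_e$ and the $\Pa_{e_j}$. For a separation $(A,B)$ of $G'$ of order less than $\theta$, the paths of $\Pa$ that avoid $A\cap B$ have a nonempty connected union. Let $\Ta$ consist of the separations for which this union lies in $B\setminus A$. If $(A,B)\in\Ta$, then fewer than $\theta$ paths of each of these families meet $A$. If $(B,A)\in\Ta$, then more than $2\theta$ do. Hence $\Ta$ is a tangle of $G'$. Moreover, if $(A,B)$ and $(A',B')$ belong to $\Ta$, then so does each of
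\begin{equation}\label{eq:corners}
 (A\cap A',B\cup B')\qquad\text{and}\qquad(A\cup A',B\cap B')
\end{equation}
that has order less than $\theta$.

We claim that, for any $j$, a free set $Z$ with $|Z|<k$ can be extended to a larger free set by a neighbour of $u_j$. The separation $(Z,V(G'))$ lies in $\Ta$. Choose $(A,B)\in\Ta$ of order $|Z|$ with $Z\subseteq A$ and $A$ maximal. Some path of $\Pa_{e_j}$ avoids $A$, so $u_j$ has a neighbour $x\in V(G')\setminus A$. If $Z\cup\{x\}$ is not free, then it lies in $A'$ for some $(A',B')\in\Ta$ of order at most $|Z|$. The orders of the separations~\eqref{eq:corners} add up to at most $2|Z|<\theta$, so both lie in $\Ta$. Since $Z$ is free, both have order exactly $|Z|$. This contradicts the maximality of $A$ and proves the claim.

Starting from the empty set, we obtain a free set $Z$ of size $k$ in which, for each $j$, there are $n^2$ neighbours of $u_j$ labelled $j$. Apply Theorem~\ref{thm:grid} in $G'$, and list $Z$ as $z_1,\ldots,z_k$ along the first column. Scan this list, closing an interval as soon as a label that has not yet been selected occurs $n$ times in it, and select that label. An unselected label loses fewer than $n$ occurrences in each interval. So we get $n$ disjoint intervals, each with $n$ occurrences of its own label.

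Assign the vertices of $T$, in depth-first order, to these intervals from first to last. A vertex assigned to the interval with label $j$ will be represented by $u_j$. In this order the edges of $T$ can be drawn as noncrossing arcs on one side of a line. Separating the ends of the arcs at each vertex gives a noncrossing matching on $z_1,\ldots,z_k$, in which each edge of $T$ joins two vertices with the labels of its ends. Route the arc from $z_x$ to $z_y$, where $x<y$, along row $x$, column $y-x$ and row $y$ of the grid. These routes are disjoint, so their branch sets contain disjoint paths of $G'$ between the matched vertices. Adding the edges to $u_1,\ldots,u_n$ gives a subdivision of $T$.
\end{proof}

\begin{lemma}\label{lem:roots}
For all $m\ge1$ and $h\ge0$ there are $f$ and $M$ with the following property. Let $Z$ be the set of roots of subdivisions of $T(M,h)$ in $G$. If some vertex has an $f$-fan to $Z$, then $G$ contains a subdivision of $T(m,h+1)$.
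\end{lemma}
\begin{proof}
For $h=0$ take $f=M=m$. Let $h\ge1$, take $q$ from Lemma~\ref{lem:connected} for $T(m,h+1)$, and let $\rho$ be the Ramsey number $R(m,q)$. Put
\[
 g=m^2q+m+1,\qquad M=mg+m+2,\qquad f=(2g+1)m+\rho.
\]
Suppose that $v$ has an $f$-fan to $Z$. We may assume that no $q$ vertices are pairwise joined by $q$ internally disjoint paths. We look for ends $u_1,\ldots,u_m$ of the fan, sets $R_j\ni u_j$, and paths $P_j$ from $v$ to $u_j$, such that
\begin{enumerate}
\item the sets $R_j$ are pairwise disjoint, avoid $v$, and satisfy $|N(R_j)|\le mg+1$;
\item the paths $P_j$ are disjoint apart from $v$, and $P_l$ avoids $R_j$ for $l\ne j$.
\end{enumerate}

Suppose first that $(2g+1)m$ ends $u_j$ of the fan are each joined to $v$ by at most $g$ internally disjoint paths. Let $P_j$ be their paths in the fan. By Menger's theorem, there is a set $S_j$ of at most $g$ vertices other than $v,u_j$ that meets every path from $v$ to $u_j$ with at least two edges. Each $S_j$ meets at most $g$ of the paths $P_l$. A graph that has an orientation of outdegree at most $g$ is $(2g+1)$-colourable. So we can keep $m$ indices such that $S_j$ avoids $P_l$ for $l\ne j$. Let $S$ be the union of $\{v\}$ and these $m$ sets, and let $R_j$ be the vertex set of the component of $G-S$ containing $u_j$. If $P_l$ met $R_j$ for some $l\ne j$, we would get a path from $v$ to $u_j$ that has at least two edges and avoids $S_j$. So (ii) holds. In particular the components are distinct, and (i) holds.

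Otherwise, $\rho$ ends of the fan are each joined to $v$ by more than $g$ internally disjoint paths. By Ramsey's theorem, there are $m$ of them, $u_1,\ldots,u_m$, no two of which are joined by $q$ internally disjoint paths. For every two of them, choose fewer than $q$ vertices that meet the interior of every path between them with at least two edges. Let $S$ consist of all these vertices together with $v,u_1,\ldots,u_m$, so $|S|\le g$. Let $R_j$ be the vertex set of the component of $G-(S\setminus\{u_j\})$ containing $u_j$. A common vertex of $R_j$ and $R_l$ would give a path from $u_j$ to $u_l$ with at least two edges and no internal vertex in $S$. So (i) holds. Some path $P_j$ from $v$ to $u_j$ has no internal vertex in $S$. Then $P_j-v$ lies in $R_j$, and (ii) holds.

In both cases, take a subdivision of $T(M,h)$ rooted at $u_j$. Deleting the root leaves $M$ disjoint \emph{branches}. A branch that is not contained in $R_j$ meets $N(R_j)$, so we can keep $m+1$ branches that lie in $R_j$. Follow $P_j$ from $v$ until it first meets $u_j$ or one of these branches, and continue to $u_j$ inside the tree. This new path avoids $m$ of the kept branches, which together with $u_j$ contain a subdivision of $T(m,h)$ rooted at $u_j$. By (i) and (ii), these paths and trees form a subdivision of $T(m,h+1)$ rooted at $v$.
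\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We prove the first statement by induction on $h$, for all $m$ at once. For $h=0$ the graph has no vertices. Suppose that $G$ has no subdivision of $T(m,h+1)$, and take $f$, $M$ and $Z$ from Lemma~\ref{lem:roots}. No vertex has an $f$-fan to $Z$. Lemma~\ref{lem:torso} gives a set $V_1\supseteq Z$ whose torso has maximum degree at most $2f^3+f$. The graph $G-V_1$ has no subdivision of $T(M,h)$, so the induction hypothesis provides the remaining $h$ sets.

For the converse, suppose that $G_i$ contains a subdivision of $T(\Delta+2,r)$ with root $v$, where $r\ge1$. If every branch meets $V_i$, then $v$ has a $(\Delta+2)$-fan to $V_i$ with no internal vertex in $V_i$. In the torso, the ends of this fan are neighbours of $v$ if $v\in V_i$, and form a clique otherwise. Both are impossible. So some branch avoids $V_i$, and $G_i-V_i$ contains a subdivision of $T(\Delta+2,r-1)$. Starting from $T(\Delta+2,h)$ in $G_1$, we would find a vertex outside $V_1\cup\cdots\cup V_h$.
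\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{Subdivided chains.}
Theorem~\ref{thm:dichotomy} is a complete answer for one excluded graph, but we do not have one for all classes closed under topological minors. Every such class with unbounded Thue choice number contains all trees or all chains. We do not know whether containing all subdivided chains is sufficient. The lower bound of~\cite{GJKM} uses the fact that consecutive copies of $K_{2,d}$ in a necklace share a vertex. Is the Thue choice number bounded on the subdivisions of chains?

\paragraph{The size of the lists.}
Our constants come from Ramsey's theorem, the grid theorem and repeated squaring, and they are very large. Is there a bound polynomial in $d$ in Theorem~\ref{thm:main}? For fixed $h$, can $\Delta$ be polynomial in $m$ in Theorem~\ref{thm:structure}?

\paragraph{List packing.}
The parameters $\pich$ and $\pack$ are bounded on the same classes in Theorem~\ref{thm:dichotomy}. Is $\pack(G)$ bounded by a function of $\pich(G)$ for every graph $G$? Our method gives no information on exact values. In particular, it does not settle Grytczuk's conjecture, reported in~\cite{Ros}, that lists of size three on a path can always be packed.

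\end{document}
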